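# A short proof of linear-time decoding for Tanner codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Guo proved that a Tanner code on a $(c,d,\alpha,\delta)$-expander with inner distance $d_0$ can be decoded from $\alpha n$ errors in deterministic linear time if $\delta d_0>2$. We give a self-contained proof of about one page. The decoder is a single loop that keeps one integer counter on each edge, and the analysis consists of three elementary inequalities. Iterating one of them shows that the same decoder corrects $\Omega(n)$ errors in linear time whenever $\delta d_0>1$. This proves a conjecture of Cheng, Ouyang, Shangguan and Shen.

## 1. Introduction

Let $G=(L\cup R,E)$ be a bipartite graph in which each of the $n$ *bits* $i\in L$ has degree $c$ and each *check* $v\in R$ has degree $d$. Write $N(S)$ for the neighbourhood of a vertex set $S$. The graph is a *$(c,d,\alpha,\delta)$-expander* if
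$$|N(S)|\ge\delta c|S|\qquad\text{for all } S\subseteq L \text{ with } |S|\le\alpha n .$$
Fix an ordering of each $N(v)$ and a binary linear code $C_0$ of length $d$ and minimum distance $d_0$. The *Tanner code* is
$$T(G,C_0)=\{y\in\{0,1\}^L:\ y|_{N(v)}\in C_0\text{ for all }v\in R\}.$$
As in [ZG], the parameters $c,d$ and $\alpha,\delta\in(0,1]$ are constants, $G$ is given by adjacency lists, and time is measured on a unit-cost RAM.

### Previous results

When $C_0$ is the parity code ($d_0=2$), Sipser and Spielman [SS] corrected $\Omega(n)$ errors in linear time for $\delta>3/4$. Viderman [V1] lowered this to $\delta>2/3-1/(6c)$. He asked in [V2] whether $\delta>1/2$ suffices, even for polynomial-time decoding.

For general inner codes, Dowling and Gao [DG] required $\delta^2d_0=\Omega(c)$. Cheng, Ouyang, Shangguan and Shen [COSS] showed that $\delta d_0>3$ suffices. They gave examples with $\delta d_0=1$ and constant minimum distance, and conjectured that $\delta d_0>1$ always suffices to correct $\Omega(n)$ errors in linear time.

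The best general result is the main theorem of Zhou and Guo.

**Theorem 1** ([ZG, Theorem 1.1]). *If $G$ is a $(c,d,\alpha,\delta)$-expander and $\delta d_0>2$, then a deterministic algorithm corrects up to $\alpha n$ errors in $T(G,C_0)$ in time $O(n)$.*

With a second algorithm, they also correct $\Omega(n)$ errors when $\delta>d_0/(2d_0-1)$.

Their proof of Theorem 1, which builds on [COSS], is the only earlier one I know. It has the following parts.

- A weighted voting rule for flipping bits is analysed by cases, then derandomized by guessing which class of bits to flip.
- A pruned exhaustive search over sequences of guesses halves the number of errors. Its analysis bounds the damage done by wrong guesses and compares the number of errors with the number of unsatisfied checks.
- That search is guaranteed to work only within a smaller radius, so a second exhaustive search is wrapped around it to reach $\alpha n$.
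- A separate minimum-distance bound identifies the output.

### What is new

We prove Theorem 1 without any of these parts. Our decoder has no guesses, phases or restarts. The proof applies expansion only to subsets of the *original* error set. It therefore never has to keep the intermediate words close to the codeword, and the full radius $\alpha n$ takes no extra work.

A few more lines prove the conjecture of [COSS] and answer Viderman's question. To my knowledge this result is new.

**Theorem 2.** *Let $G$ be a $(c,d,\alpha,\delta)$-expander with $\delta d_0>1$, and let $\ell\ge1$ be a fixed integer with $(\delta d_0)^\ell>2$. Then a deterministic algorithm corrects up to $\alpha n/(cd)^{\ell-1}$ errors in $T(G,C_0)$ in time $O(n)$.*

### Sources of the ideas

The decoder is the subgradient method, with constant step size, on the Lagrangian dual of the decoding linear program of Feldman, Wainwright and Karger [FWK]. Subgradient decoders were proposed in [FKW, VK]. Linear-time approximate LP decoders were analysed by Burshtein [B] and by Goldin and Burshtein [GB].

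Step 2 below is the norm computation from the perceptron convergence proof [N]. Summing the iterates of a dual method is also standard [NO]. Step 3 is a primal counterpart of the matching arguments used for LP decoding in [FMSSW, V2].

The contribution here is the analysis, which shows that this plain iteration stops exactly at the transmitted codeword after $O(n)$ counter updates. The proofs use no result from these papers and no linear programming.

## 2. The decoder

We treat $0$ and $1$ as integers. The input is the received word $r\in\{0,1\}^L$. The decoder has one parameter, a positive integer constant $M$ chosen below.

> Start with a counter $u_{iv}=0$ on every edge $iv\in E$, and repeat the following round.
>
> 1. Each bit $i$ chooses $x_i\in\{0,1\}$ to minimize $\;M|x_i-r_i|-x_i\sum_{v\in N(i)}u_{iv}$.
> 2. Each check $v$ chooses $(w_{iv})_{i\in N(v)}\in C_0$ to minimize $\;\sum_{i\in N(v)}u_{iv}w_{iv}$.
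> 3. If $w_{iv}=x_i$ on every edge, output $x$. Otherwise add $w_{iv}-x_i$ to each $u_{iv}$.
>
> Ties are broken lexicographically.

An edge *disagrees* in a round if $w_{iv}\ne x_i$. Its counter then moves so as to push each endpoint towards the other's choice.

**Cost.** Each choice takes constant time, so the first round takes time $O(n)$. After that we maintain the list of disagreeing edges. Only their counters change, so only their endpoints need to choose again, and only edges at these endpoints can disagree in the next round. The running time is therefore
$$O(n+\text{total number of disagreements over all rounds}).$$

## 3. Proof of Theorem 1

Let $y$ be the transmitted codeword and let $F=\{i:r_i\ne y_i\}$, so that $|F|\le\alpha n$. For the analysis, ignore the stopping rule and run any number $t$ of rounds. Define:

- $W$, the total number of disagreements in these rounds;
- $X_i$, the number of rounds with $x_i\ne y_i$, and $X(S)=\sum_{i\in S}X_i$;
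- $Y_{iv}$, the number of rounds with $w_{iv}\ne y_i$;
- $u\in\mathbb Z^E$, the final vector of counters.

The counter $u_{iv}$ is the sum of $w_{iv}-x_i$ over all rounds. This sum is $Y_{iv}-X_i$ if $y_i=0$, and $X_i-Y_{iv}$ if $y_i=1$. Hence
$$|Y_{iv}-X_i|=|u_{iv}|. \tag{0}$$

**Step 1: disagreements.** If the edge $iv$ disagrees, then $x_i$ or $w_{iv}$ differs from $y_i$. So by (0),
$$W\le\sum_{iv\in E}(X_i+Y_{iv})\le 2cX(L)+\|u\|_1=:B. \tag{1}$$
We will show that $B=O(n)$, uniformly in $t$.

**Step 2: growth of the counters.** Consider a round that starts with counters $u'$. Put $g_{iv}=w_{iv}-x_i$ and $D=\{i:x_i\ne y_i\}$, so that $x$ differs from $r$ exactly on $D\triangle F$. The quantities minimized by the bits and checks add up to
$$M|D\triangle F|+\langle u',g\rangle .$$
Every vertex could have chosen according to $y$, and the total would then have been $M|F|$. Therefore
$$\langle u',g\rangle\le M|F|-M|D\triangle F|=-M\bigl(|D|-2|D\cap F|\bigr),$$
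and so
$$\|u'+g\|_2^2-\|u'\|_2^2\le\|g\|_2^2-2M\bigl(|D|-2|D\cap F|\bigr).$$
Here $\|g\|_2^2$ is the number of disagreements in the round. Summing over the rounds gives
$$W\ge\|u\|_2^2+2M\bigl(X(L)-2X(F)\bigr). \tag{2}$$

**Step 3: expansion.** We claim that every $S\subseteq L$ with $|S|\le\alpha n$ satisfies
$$X(S)\le\frac{X(N(N(S)))}{\delta d_0}+\frac{\|u\|_1}{\delta c}. \tag{3}$$

Fix a check $v$ and a bit $j\in N(v)$. Whenever $w_{jv}\ne y_j$, the codeword chosen by $v$ differs from $y|_{N(v)}$ in at least $d_0-1$ other positions. Thus
$$(d_0-1)Y_{jv}\le\sum_{i\in N(v)\setminus\{j\}}Y_{iv}.$$
By (0), we have $Y_{jv}\ge X_j-|u_{jv}|$ and $Y_{iv}\le X_i+|u_{iv}|$. Substituting, adding $X_j$ to both sides and dividing by $d_0$, we get
$$X_j\le\sum_{i\in N(v)}\Bigl(\frac{X_i}{d_0}+|u_{iv}|\Bigr).$$
Now apply expansion to the level sets $S_k=\{j\in S:X_j\ge k\}$, whose sizes for $k\ge1$ sum to $X(S)$:
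$$\delta c\,X(S)\le\sum_{k\ge1}|N(S_k)|=\sum_{v\in N(S)}\ \max_{j\in N(v)\cap S}X_j\le\frac{c}{d_0}X(N(N(S)))+\|u\|_1 .$$
This proves (3).

**Step 4: conclusion.** Taking $S=F$ in (3) gives
$$X(F)\le\theta X(L)+\kappa\|u\|_1\qquad\text{with }\theta<\tfrac12, \tag{4}$$
where $\theta=1/(\delta d_0)$ and $\kappa=1/(\delta c)$. Choose $M=\lceil 2c/(1-2\theta)\rceil$ and put $K=1+2M\kappa$. By (1), (2) and (4),
$$
\begin{aligned}
B\ \ge\ W&\ge\|u\|_2^2+4cX(L)-4M\kappa\|u\|_1\\
&=2B+\sum_{e\in E}\bigl(u_e^2-2K|u_e|\bigr)\ \ge\ 2B-K^2cn .
\end{aligned}
$$
Hence $B\le K^2cn$ for every $t$.

Since $W\le K^2cn$ for every $t$, some round has no disagreement. The decoder stops at the first such round, after time $O(n)$. If it kept running, the counters would stay fixed, and that round would repeat forever. Since $X(L)\le B$ is bounded independently of $t$, that round must have $x=y$. $\qquad\blacksquare$

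## 4. Proof of Theorem 2

Steps 1–3 did not use the hypothesis $\delta d_0>2$. Step 4 needs only that (4) hold for some constants $\theta<1/2$ and $\kappa$ that do not depend on $M$ or $t$.

Suppose $|F|\le\alpha n/(cd)^{\ell-1}$. Put $F_0=F$ and $F_{j+1}=N(N(F_j))$. For $0\le j<\ell$ we have $|F_j|\le(cd)^j|F|\le\alpha n$, so (3) gives
$$X(F_j)\le\frac{X(F_{j+1})}{\delta d_0}+\frac{\|u\|_1}{\delta c}.$$
Chaining these $\ell$ inequalities, and using $\delta d_0>1$ and $X(F_\ell)\le X(L)$, we obtain
$$X(F)\le(\delta d_0)^{-\ell}X(L)+\frac{\ell}{\delta c}\|u\|_1 .$$
This is (4) with $\theta=(\delta d_0)^{-\ell}<1/2$ and $\kappa=\ell/(\delta c)$. The rest of Step 4 applies unchanged. $\qquad\blacksquare$

## 5. Remarks

**Constants.** In Theorem 1 we have $K\le 7d_0/(\delta d_0-2)$. The decoder therefore makes at most $49\,cd_0^2\,n/(\delta d_0-2)^2$ counter updates. The counters have $O(\log n)$ bits, since $\|u\|_1\le B$. By comparison, each inner search in [ZG] enumerates $(cd_0)^s$ sequences, with $s=\Omega(cd_0^2/(\delta d_0-2))$. On the other hand, our checks minimize a linear function over $C_0$, while theirs need only unique decoding of $C_0$. Both operations take constant time.

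**The enlarged radius in [ZG].** Zhou and Guo deduce a radius larger than $\alpha n$ from Theorem 1. They use the size–expansion trade-off of [CCLO] to view $G$ as a $(c,d,\alpha',\delta')$-expander with $\alpha'>\alpha$ and $\delta'd_0>2$. That deduction treats Theorem 1 as a black box, so it applies to our decoder with $M$ chosen for $\delta'$.

**Scope of Theorem 2.** The condition $\delta d_0>1$ is best possible, by the examples in [COSS]. I do not claim that the radius is optimal. For $\ell\ge2$ it shrinks with the degrees, and the earlier decoders can have a larger radius in the ranges where they apply.
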